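\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\kc}{\overline{\Bbbk}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wDelta}{\widetilde{\Delta}}
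\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Del Pezzo surfaces containing $\mathbb{A}^2$]{Del Pezzo surfaces of rank one containing the affine plane over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the normal del Pezzo surfaces of rank one that contain the affine plane, over an arbitrary field and with arbitrary singularities. Their boundary graphs form a single family cut out by one inequality, and the surfaces are explicit weighted complete intersections. This removes the hypotheses of log canonicity and of characteristic zero from a theorem of Sawahara. As an application, we give a criterion for the existence of an affine plane in terms of the Picard lattice of a resolution. The singularity type, the degree and the Fano index do not suffice for such a criterion, even in the presence of a non-cyclic singular point.
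\end{abstract}

\maketitle

Throughout, $\bk$ is a field of any characteristic, possibly imperfect, and $\kc$ is an algebraic closure.

\section{Introduction}\label{1}

\subsection{Affine planes in Mori fiber spaces}
A fibration $f\colon X\to Y$ of relative dimension two has a {\it vertical $\bA^2$-cylinder} if some open subset of $X$ is isomorphic over $Y$ to $\bA^2\times Y^{\circ}$, with $Y^{\circ}\subseteq Y$ open and dense. This happens exactly when the generic fiber contains the affine plane over the function field of $Y$ (\cite[Lemma 3]{DK18}). For a Mori fiber space that fiber is a del Pezzo surface of rank one. If $\dim Y>0$, its base field is not algebraically closed, and in positive characteristic it is imperfect. One is thus led to the following problem.

\begin{prob}[cf.\ {\cite[Problem 1.1]{Saw22}}]\label{prob}
Find all normal del Pezzo surfaces of rank one over $\bk$ that contain $\bA^2_{\bk}$ as an open subset.
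\end{prob}

In characteristic zero, the smooth case is due to Dubouloz and Kishimoto \cite{DK18}, and the log canonical case to Sawahara \cite{Saw22}. In this article we solve Problem \ref{prob} with no assumption on the field or on the singularities.

\subsection{Compactifications of the affine plane}
A {\it compactification} of $\bA^2_{\bk}$ is a pair $(S,\Delta)$ of a normal projective surface and a reduced divisor, its {\it boundary}, with $S\setminus\Delta\simeq\bA^2_{\bk}$. If $S$ is a del Pezzo surface of rank one, then $\Delta$ is irreducible over $\bk$ (Lemma \ref{basic}).

Over $\bC$, compactifications with irreducible boundary are well understood. Those with Du Val, quotient, log canonical and star-shaped singularities are listed in \cite{MZ88}, \cite{Ko01}, \cite{KT09} and \cite{SawS}, respectively. Mondal \cite{Mo} classified all of them by means of key forms; he showed that the algebraic ones are weighted complete intersections and computed their canonical divisors. The link between rational singularities and the sign of the canonical divisor is found in \cite{Mo} and \cite{SawN}.

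Over a non-closed field, $\Delta_{\kc}$ may have any number of components, so these results do not apply. For $\bk$ of characteristic zero and $S$ a singular del Pezzo surface of rank one, \cite[Theorem 1.2]{Saw22} shows that the boundary on the minimal resolution has simple normal crossings over $\kc$, and counts the singular points. If moreover $S$ is log canonical and $\Delta_{\kc}$ is reducible, it sorts the boundary graphs into $52$ families.

\subsection{Main results}
Our classification is indexed by the following data.

\begin{defin}\label{type}
Consider a sequence
\[
\bt=\bigl(m;(\nu_1,p_1/q_1),\dots,(\nu_r,p_r/q_r)\bigr),
\]
where $r\ge0$, the numbers $m$ and $\nu_i$ are positive integers, and each $p_i/q_i\in(0,1]$ is a fraction in lowest terms. We call $\bt$ {\it quadratic} if $r\ge1$ and $(m,\nu_1,q_1)=(1,2,1)$. We call $\bt$ a {\it type} if it satisfies:
\begin{itemize}
\item[(T1)] if $r\ge1$ and $\nu_1=1$, then $m\ge2$ and $q_1\ge2$;
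\item[(T2)] if $\bt$ is quadratic and $r\ge2$, then $\nu_2q_2\ge2$.
\end{itemize}
Put $n_0=q_0=1$, $h_0=m$, $\tau_0=m+1$ and
\begin{equation}\label{rec}
n_i=\nu_in_{i-1},\qquad h_i=\nu_iq_iq_{i-1}h_{i-1}-p_i,\qquad \tau_i=q_i\tau_{i-1}-p_i .
\end{equation}
A {\it del Pezzo type} is a type with $\tau_r\ge0$, that is, with
\begin{equation}\label{ineq}
\frac{p_1}{q_1}+\frac{p_2}{q_1q_2}+\dots+\frac{p_r}{q_1\cdots q_r}\le m+1 .
\end{equation}
\end{defin}

Each type has a weighted graph $G(\bt)$, drawn in Appendix \ref{app}. It consists of a chain through vertices $D_0,\dots,D_r$, with a twig $T_i^*$ attached to $D_i$ for $i\ge1$.

\begin{thm}\label{main}
Let $(S,\Delta)$ be a compactification of $\bA^2_{\bk}$ with $\Delta$ irreducible over $\bk$. Let $\wS\to S$ be the minimal resolution, and let $\wDelta$ be the reduced preimage of $\Delta$.
\begin{enumerate}
\item There is a unique type $\bt$ with the following property. If $\bt$ is not quadratic, then $\wDelta$ is an SNC-divisor with graph $G(\bt)$. If $\bt$ is quadratic, then $\wDelta$ is obtained from an SNC-divisor with graph $G(\bt)$ by contracting the $(-1)$-curve $D_0$.
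\item If $\bt$ is $(1)$ or $(1;(2,1))$, then $S$ is regular. Otherwise $S$ has a $\bk$-rational singular point, and it has a further singular point if and only if $q_r\ge2$. That point is unique, its residue field has degree $n_r$, and its resolution graph is $T_r^*$.
\item We have $K_S\sim-(\tau_r+1)\Delta$. The following are equivalent: $S$ is a del Pezzo surface; $S$ has only rational singularities; $\bt$ satisfies \eqref{ineq}. In this case
\[
(K_S)^2=\frac{n_r(\tau_r+1)^2}{q_rh_r}.
\]
\end{enumerate}
Conversely:
\begin{enumerate}
\setcounter{enumi}{3}
\item A del Pezzo type arises from such a compactification over $\bk$ if and only if there are simple field extensions $\bk=\bk_0\subseteq\bk_1\subseteq\dots\subseteq\bk_r$ with $[\bk_i:\bk_{i-1}]=\nu_i$.
\end{enumerate}
\end{thm}

\begin{rem}
Assertions (1) and (2) need no del Pezzo hypothesis. Corollary \ref{perfect} restates them over $\kc$ when $\bk$ is perfect. We do not decide which types violating \eqref{ineq} come from projective surfaces; for $\bk=\bC$ see \cite{Mo}.
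\end{rem}

We also determine the surfaces themselves. A {\it triangular system} consists of positive integers $d_0,\dots,d_{r+1}$ and $c_1,\dots,c_r$ $(r\ge0)$, and of polynomials $F_i\in\bk[z_0,\dots,z_i]$ $(1\le i\le r)$, such that:
\begin{itemize}
\item $F_i$ is monic in $z_i$, and homogeneous of degree $c_i+d_{i+1}$ for the weights $\deg z_j=d_j$;
\item the ideal $(F_1,\dots,F_r)$ of $\bk[z_0,\dots,z_r]$ is prime.
\end{itemize}
With a further variable $w$ of weight one, it defines the scheme
\begin{equation}\label{wci}
\bigl\{\,w^{c_i}z_{i+1}=F_i(z_0,\dots,z_i)\quad(1\le i\le r)\,\bigr\}\subseteq\bP_{\bk}(1,d_0,\dots,d_{r+1}).
\end{equation}

\begin{thm}\label{main2}
The del Pezzo surfaces of rank one over $\bk$ that contain $\bA^2_{\bk}$ are, up to isomorphism, exactly the schemes \eqref{wci} defined by triangular systems with
\[
c_1+\dots+c_r\le d_0+d_1 .
\]
\end{thm}

The $F_i$ are key polynomials in the sense of MacLane \cite{Ma36}. Their use at infinity over $\bC$ is due to Favre and Jonsson \cite[Appendix A]{FJ11} and to Mondal \cite{Mo}, and for $\bk=\bC$ Theorem \ref{main2} is essentially contained in \cite{Mo}. Over other fields each step may enlarge the residue field. The main point of our proof is that \eqref{ineq} forces the next key polynomial to exist even when this extension is nontrivial or inseparable.

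Finally, we address the question of recognizing these surfaces. The criterion \cite[Theorem 1.4]{Saw22} asks for the boundary curve to be given. The next result asks only for numerical data. Here $\Lambda(\bt)$ is the lattice spanned by the vertices of $G(\bt)$, and $\kappa\in\Lambda(\bt)$ is its canonical class (see Appendix \ref{app}).

\begin{thm}\label{main3}
For a del Pezzo surface $S$ of rank one over $\bk$, the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $S$ contains $\bA^2_{\bk}$.
\item There are a resolution $\pi\colon V\to S$ with $H^1(V,\sO_V)=0$, a del Pezzo type $\bt$, and an isomorphism of lattices $\Lambda(\bt)\simeq\Num(V)$ which sends $\kappa$ to $K_V$ and sends the vertices other than $D_r$ onto the classes of the $\pi$-exceptional curves.
\end{enumerate}
\end{thm}

Kojima and Takahashi \cite{KT09,KT18} proved that, for a complex log canonical del Pezzo surface of rank one with a non-cyclic singular point, the singularity type alone decides whether it contains $\bA^2_{\bC}$. Example \ref{counter} shows that this fails without log canonicity, even if the degree, the class group and the Fano index are fixed as well.

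\subsection{Organization of article}
\S\ref{2} collects facts on surfaces over arbitrary fields. In \S\ref{3} we attach sequences of blow-ups to a type, and in \S\ref{4} we show that every compactification with irreducible boundary comes from one. Theorem \ref{main}(1) and (2) are proved in \S\ref{5}. In \S\ref{6} we construct the equations, which yields the rest of Theorem \ref{main} together with Theorem \ref{main2}. \S\ref{7} contains the proof of Theorem \ref{main3} and an application to fibrations, and \S\ref{8} contains examples.

\begin{conventions}
A {\it surface} is an integral projective $\bk$-scheme $S$ of dimension two with $H^0(S,\sO_S)=\bk$. A {\it curve} is an integral closed subscheme of dimension one. A point is {\it singular} if its local ring is not regular. A {\it del Pezzo surface} is a normal surface whose anticanonical divisor is $\bQ$-Cartier and ample; its {\it rank} is the rank of $\Num(S)$. An {\it SNC-divisor} on a regular surface has regular components, which meet transversally and at most two at a point. Intersection numbers and Euler characteristics are taken over $\bk$.
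\end{conventions}

\begin{notation}
\leavevmode
\begin{itemize}
\item $\Num(S)$: the group of Cartier divisors modulo numerical equivalence.
\item $\bk_E=H^0(E,\sO_E)$ and $n_E=[\bk_E:\bk]$: the constant field and the {\it field degree} of a curve $E$.
\item $a$-curve: a curve $E\simeq\bP^1_{\bk_E}$ with $(E)^2=an_E$. We call $a$ its {\it weight}. A vertex of a dual graph is labeled by its weight and its field degree.
\item $[a_1,\dots,a_s]$: a chain with weights $-a_1,\dots,-a_s$, also called a {\it twig}.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{2}

We freely use the following results, valid over any field (\cite{Li69,Li78}). Normal surfaces have minimal resolutions. The exceptional curves of a resolution have a negative definite intersection matrix. A birational morphism of regular surfaces is a composite of blow-ups at closed points.

\begin{lem}\label{curves}
Let $E$ be a curve on a regular surface $V$.
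\begin{enumerate}
\item If $\chi(\sO_E)>0$, then $\chi(\sO_E)=n_E$. If in addition $(D\cdot E)=\pm n_E$ for some divisor $D$, then $E\simeq\bP^1_{\bk_E}$.
\item If $(E)^2<0$ and $(K_V\cdot E)<0$, then $E$ is a $(-1)$-curve. It is the exceptional curve of the blow-up of a regular surface at a point with residue field $\bk_E$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $h^1(\sO_E)$ and $(D\cdot E)$ are multiples of $n_E$. Hence $\chi(\sO_E)>0$ forces $h^1(\sO_E)=0$. A proper curve with $H^1(\sO)=0$ and a line bundle of degree one is a projective line (\cite[Tag 0C6U]{St}), which gives (1). In (2), adjunction and (1) give $(E)^2+(K_V\cdot E)=-2n_E$, so both summands equal $-n_E$. Now apply (1) and Castelnuovo's criterion (\cite[\S27]{Li69}).
\end{proof}

\begin{lem}\label{basic}
Let $(S,\Delta)$ be a compactification of $U=\bA^2_{\bk}$.
\begin{enumerate}
\item The components of $\Delta$ form a basis of $\Cl(S)$.
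\item $S$ has only rational singularities if and only if $H^0(S,K_S)=0$.
\item If $S$ is a del Pezzo surface, then its rank is the number of components of $\Delta$.
\item Let $V$ be a regular compactification of $U$ on which the valuation of every component of $\Delta$ is given by a curve. Then the identity of $U$ extends to a morphism $V\to S$, which contracts exactly the other boundary components of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $\bk[x,y]$ is factorial with unit group $\bk^{\times}$.

Let $\pi\colon V\to S$ be a resolution. Since $V$ is linked to $\bP^2_{\bk}$ by blow-ups and their inverses, we have $H^1(\sO_V)=H^2(\sO_V)=0$ and $\Pic(V)=\Num(V)$. The Leray spectral sequence gives $H^0(R^1\pi_*\sO_V)\simeq H^2(\sO_S)$, and (2) follows by duality.

A del Pezzo surface $S$ has rational singularities by (2), so it is $\bQ$-factorial (\cite[Proposition 17.1]{Li69}). As $\Pic(S)=\Num(S)$, (3) follows from (1).

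For (4), consider the closure of the graph in $V\times S$. A curve on it that is contracted in $V$ would map onto a component of $\Delta$, which the hypothesis excludes. So the projection to $V$ is finite and birational, hence an isomorphism.
\end{proof}

The proof of (3) uses only $H^0(S,K_S)=0$. Hence the numerical del Pezzo surfaces of \cite{Saw22} that contain $\bA^2_{\bk}$ are del Pezzo surfaces in our sense.

\section{Twigs and towers of blow-ups}\label{3}

\subsection{Blow-ups with a given slope}
Let $p/q\in(0,1)$ be in lowest terms, and expand
\[
\frac qp=a_0-\cfrac{1}{a_1-\cfrac{1}{\ddots-\cfrac{1}{a_{s-1}}}}\qquad(a_j\ge2).
\]
Put $T=[a_0,\dots,a_{s-1}]$, $\overline{T}=[a_1,\dots,a_{s-1}]$ and $b=a_0=\lceil q/p\rceil$. Let $T^*$ be the expansion of $q/(q-p)$ read backwards; this is the adjoint of $T$ in the sense of Fujita \cite{Fu82}. For $p=q=1$, put $b=1$ and $\overline{T}=T^*=\emptyset$.

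Let $D\simeq\bP^1_{\bk_D}$ be a curve on a regular surface and let $P\in D$ be a closed point. Give $D$ the vector $(1,0)$. Blow up $P$, and give the exceptional curve the vector $(1,1)$. Then, any number of times, blow up a point where the latest exceptional curve meets another component of the total transform of $D$, and give the new curve the sum of the vectors of these two components. By the Euclidean algorithm, each coprime pair $(q,p)$ with $0<p\le q$ is the vector of the last curve $E$ for exactly one such sequence. We call this sequence the {\it blow-up of slope $p/q$} at $P$.

\begin{lem}\label{slope}
The blow-up of slope $p/q$ at $P$ has the following properties.
\begin{enumerate}
\item The total transform of $D$ is an SNC chain formed by $D$, $\overline{T}$, $E$, $T^*$ in this order. Its exceptional curves are projective lines over $\bk(P)$, and its nodes have residue field $\bk(P)$. The weight of $E$ is $-1$, and the weight of $D$ drops by $b\,[\bk(P):\bk_D]$.
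\item If a canonical divisor equals $-(\tau+1)D$ near $P$, then the corresponding canonical divisor on the blow-up has coefficient $-(q\tau-p+1)$ along $E$.
\item Let $u,t$ be regular parameters at $P$ with $D=\{u=0\}$. Let $v$ be a $\bZ$-valued valuation centered at $P$ with $v(u)=q$ and $v(t)=p$. If the residue of $t^q/u^p$ is transcendental over $\bk$, then $v=\ord_E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only the weights need proof. Let $e_0=(1,0),e_1,\dots,e_N=(1,1)$ be the vectors along the chain, and put $e_{-1}=(0,-1)$ and $e_{N+1}=(0,1)$. By induction on the number of blow-ups, $e_{j-1}+e_{j+1}=a_je_j$, where $a_0$ is the number of centers on $D$ and $-a_j$ is the weight of the $j$-th curve for $j\ge1$. If $e_s=(q,p)$, this recursion says that $[a_0,\dots,a_{s-1}]$ is the expansion of $q/p$. If $q>1$, apply the linear map $(x,y)\mapsto(x,x-y)$ and start from the other end. This shows that $[a_N,\dots,a_{s+1}]$ is the expansion of $q/(q-p)$.

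(2) Write the coefficient along a curve $C$ as $-(\tau(C)+1)$. The first exceptional curve has $\tau(C)=\tau-1$, and blowing up a node adds the two values. So a curve with vector $(x,y)$ has $\tau(C)=x\tau-y$.

(3) Give the germ $\{t=0\}$ the vector $(0,1)$, and blow up the successive centers of $v$. Suppose that the current center is the intersection of two curves with vectors $e,e'$, whose equations $u',t'$ form a basis of the group of Laurent monomials in $u,t$, and that $(q,p)=v(u')e+v(t')e'$. This holds at $P$. If $v(u')\ne v(t')$, it holds again at the next center, with $(u'/t',t')$ or $(u',t'/u')$ in place of $(u',t')$. Eventually $v(u')=v(t')=1$, and then $t'/u'=(t^q/u^p)^{\pm1}$. This function has transcendental residue, so the next center is the generic point of the next exceptional curve, whose vector is $(q,p)$.
\end{proof}

\subsection{Towers}
Let $\bt$ be a type. If $m=1$, let $V_0=\bP^2_{\bk}$, with a line $D_0$ as boundary. If $m\ge2$, let $V_0$ be the Hirzebruch surface $\bF_m$, with boundary the minimal section $M$ and a fiber $D_0$ over a $\bk$-rational point. A {\it tower of type $\bt$} is a sequence
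\[
V_r\to V_{r-1}\to\dots\to V_0
\]
of the following kind. The point $P_i\in D_{i-1}$ is a closed point lying on no other boundary component of $V_{i-1}$, with $[\bk(P_i):\bk_{D_{i-1}}]=\nu_i$. The morphism $V_i\to V_{i-1}$ is the blow-up of slope $p_i/q_i$ at $P_i$, and $D_i$ is its last exceptional curve. Each $V_i$ is a compactification of $\bA^2_{\bk}$. We use the same name for a curve and its proper transforms.

\begin{lem}\label{tower}
\leavevmode
\begin{enumerate}
\item The boundary of $V_r$ is an SNC-divisor with graph $G(\bt)$. The canonical divisor supported on it has coefficient $-(\tau_i+1)$ along $D_i$.
\item All vertices other than $D_r$ have weight $\le-2$, except that $D_0$ has weight $-1$ when $\bt$ is quadratic.
\item A tower of type $\bt$ exists over $\bk$ if and only if there are field extensions as in Theorem {\rm\ref{main}(4)}. In particular, one always exists over $\bQ$.
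\item The labeled graph $G(\bt)$ determines $\bt$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from Lemma \ref{slope}, since $K_{V_0}$ is $-3D_0$ or $-2M-(m+2)D_0$. (2) follows from (T1), because $q_1\ge2$ implies $b_1\ge2$.

For (3), note that on $V_{i-1}$ the other boundary components meet the projective line $D_{i-1}$ in at most two points, both rational over $\bk_{D_{i-1}}$. The residue fields of the remaining points are exactly the simple finite extensions of $\bk_{D_{i-1}}$.

(4) We have $r=0$ if and only if some weight is non-negative, and this case is clear. Let $r\ge1$, and factor the tower into point blow-ups $W_{\ell}\to\dots\to W_1\to V_0$. By (T1), $m=1$ if and only if exactly one vertex has field degree one. So $G(\bt)$ determines $\ell$. For $j\ge2$, as in (2), the last exceptional curve is the only boundary $(-1)$-curve of $W_j$, apart from $D_0$ in the quadratic case; there $D_0$ is recognized by its field degree. Hence $G(\bt)$ determines the graphs of $W_{\ell},\dots,W_1$ and the contractions between them. The graph of $W_1$ gives $m$ and identifies $D_0$. The contractions then give the slopes and the $\nu_i$.
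\end{proof}

\begin{lem}\label{positive}
Let $\bt$ be a del Pezzo type. Then $\tau_i>0$ for $i<r$, and $h_i>0$ for $i\le r$. If $\nu_1=1$, then $h_i\ge2$ for $i<r$.
\end{lem}

\begin{proof}
The first claim follows from $\tau_r\ge0$ and \eqref{rec}. We also have
\[
h_i-\tau_i=q_i(\nu_iq_{i-1}h_{i-1}-\tau_{i-1}).
\]
Thus, once $h_i>\tau_i$ holds, it holds for all later indices. In the cases below, indices larger than $r$ are to be ignored.

If $\nu_1=1$, then $h_0=m\ge2$, $q_1\ge2$ and $h_1=mq_1-p_1\ge3$. So $\tau_1=h_1+q_1<q_1h_1$, and $h_i>\tau_i$ for $i\ge2$. This also proves the last claim.

If $\nu_1\ge2$ and $(m,\nu_1)\ne(1,2)$, then $\nu_1m>m+1$, so $h_1>\tau_1$.

If $(m,\nu_1)=(1,2)$, then $h_1=\tau_1=2q_1-p_1>0$, and $h_2>\tau_2$ unless $\nu_2=q_1=1$. In that case (T2) gives $q_2\ge2$. Hence $h_2=\tau_2=q_2-p_2>0$ and $h_3>\tau_3$.
\end{proof}

\section{Boundaries of compactifications of the affine plane}\label{4}

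The next proposition takes the place of Morrow's classification, on which \cite{Ko01,KT09,Saw22} rely. For $\bk=\bC$, compare \cite[Lemma 3.2]{SawN}.

\begin{prop}\label{normal}
Let $(S,\Delta)$ be a compactification of $U=\bA^2_{\bk}$ with $\Delta$ irreducible. Then there are a type $\bt$, a tower of type $\bt$, and a morphism $V_r\to S$ which is an isomorphism over $U$, maps $D_r$ onto $\Delta$, and contracts the other boundary components.
\end{prop}

\begin{proof}
Call a compactification $V_0$ of $U$ {\it standard} if it is $\bP^2_{\bk}$ with a line, or a $\bP^1$-bundle over $\bP^1_{\bk}$ with any section $M$ and a fiber $F$ over a $\bk$-rational point. Blow up the successive centers of $v=\ord_{\Delta}$, starting from $V_0$. By resolution of $V_0\dashrightarrow S$, after a finite number $\ell$ of steps we reach a surface $V$ on which the center is a curve. By Lemma \ref{basic}(4), there is a morphism $V\to S$, and
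\begin{equation}\label{negdef}
\text{the other boundary components of $V$ span a negative definite lattice.}
\end{equation}
Choose a standard $V_0$ with $\ell$ minimal. If $\ell=0$, then \eqref{negdef} gives a tower with $r=0$, after contracting $M$ if $(M)^2=-1$. Assume $\ell\ge1$, and let $P\in V_0$ be the first center.

If $V_0=\bP^2_{\bk}$, then $P$ is not $\bk$-rational. Otherwise its blow-up would be standard with a smaller $\ell$.

Let $V_0$ be a bundle. Since $(F)^2=0$, we have $P\in F$ by \eqref{negdef}. Suppose that $P$ is $\bk$-rational. Blowing up $P$, with exceptional curve $E$, and contracting $F$ gives a standard compactification $V_0'$. The second center must exist and equal $E\cap F$, since otherwise $V_0'$ would have a smaller $\ell$. If $P\in M$, then $V_0'$ has the same $\ell$ and its first center lies off the section, so we replace $V_0$ by $V_0'$. A non-rational $P$ differs from $M\cap F$. Thus we may assume $P\notin M$ in all cases. Then $(M)^2=-m<0$ by \eqref{negdef}. If $m=1$, we contract $M$ without changing $\ell$ and are back in the case of $\bP^2_{\bk}$.

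So $V_0$ is the base of a tower, and $P$ lies on $D_0$ only. If $P$ is $\bk$-rational, then $m\ge2$ and the second center is a node of the boundary. Every center after the first lies on the latest exceptional curve, and it is either a node of the boundary or lies on no other component. Cutting the sequence before each center of the second kind divides it into blow-ups with slopes $p_1/q_1,\dots,p_r/q_r$, and (T1) holds. If (T2) failed, we would have $(D_0)^2=-1$, $(D_0\cdot D_1)=2$ and $(D_1)^2=-4$ on $V$. Then $(2D_0+D_1)^2=0$, contrary to \eqref{negdef}.
\end{proof}

\section{Proof of Theorem \ref{main}(1) and (2)}\label{5}

Let $V_r\to S$ be any morphism as in Proposition \ref{normal}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $\bt$ is not quadratic, then $V_r=\wS$ by Lemma \ref{tower}(2). Let $\bt$ be quadratic, and contract $D_0$. The only boundary component meeting $D_0$ is $D_1$, and $(D_0\cdot D_1)=2$. If $r\ge2$, the image of $D_1$ has canonical degree $2\nu_2b_2-4$, which is non-negative by (T2). So every remaining exceptional curve has non-negative canonical degree, and we have reached $\wS$.

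In the quadratic case the image of $D_1$ has a double point, and the SNC-divisor is recovered by blowing up this point. Thus $(S,\Delta)$ determines $G(\bt)$ in both cases, and uniqueness follows from Lemma \ref{tower}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The singular points correspond to the connected components of the exceptional locus on $\wS$. Removing $D_r$ from $G(\bt)$ leaves the twig $T_r^*$ and the part to the left of $D_r$. The latter contributes no curve on $\wS$ exactly when $\bt$ is $(1)$ or $(1;(2,1))$. Otherwise it contains $D_0$ or $M$, which has a $\bk$-rational point, so its image is a $\bk$-rational singular point.

The twig $T_r^*$ is non-empty if and only if $q_r\ge2$. Let $Z$ be the corresponding reduced divisor, and let $o\in S$ be its image. Then $Z$ is a chain of projective lines over $\bk(P_r)$ on which $-Z$ has non-negative degrees. Hence $H^1(\sO_Z(-jZ))=0$ for all $j\ge0$. By the theorem on formal functions, $\widehat{\sO}_{S,o}\to H^0(\sO_Z)=\bk(P_r)$ is surjective. So the residue field of $o$ is $\bk(P_r)$, of degree $n_r$.
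\end{proof}

\begin{cor}\label{perfect}
In Theorem {\rm\ref{main}}, assume that $\bk$ is perfect and $S$ is singular. Then $\wDelta_{\kc}$ is an SNC-divisor, $\Delta_{\kc}$ has $n_r$ components, and $S_{\kc}$ has $1$ or $n_r+1$ singular points. One or two of them are $\bk$-rational, and two are if and only if $S_{\kc}$ has exactly two singular points.
\end{cor}

\begin{proof}
Base change to $\kc$ preserves regularity and SNC-divisors, and it splits a curve $E$ with $E\simeq\bP^1_{\bk_E}$ into $n_E$ disjoint lines. In the quadratic case, $D_0$ meets the two components of $(D_1)_{\kc}$ once each, so its contraction preserves simple normal crossings over $\kc$. The rest is Theorem \ref{main}(2).
\end{proof}

\section{Proof of Theorem \ref{main}(3), (4) and Theorem \ref{main2}}\label{6}

\subsection{The surface of a triangular system}
Given a triangular system, put
\[
B=\bk[z_0,\dots,z_r]/(F_1,\dots,F_r),\qquad
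R=\bk[w,z_0,\dots,z_{r+1}]/(w^{c_i}z_{i+1}-F_i)_{1\le i\le r}.
\]
Then $R/wR=B[z_{r+1}]$. Put $S=\Proj R$ and $\Delta=\Proj B[z_{r+1}]$.

\begin{lem}\label{system}
\leavevmode
\begin{enumerate}
\item $R$ is a factorial complete intersection in which $w$ is prime. The pair $(S,\Delta)$ is a compactification, with irreducible boundary, of the plane with coordinates $x=z_0/w^{d_0}$ and $y=z_1/w^{d_1}$.
\item Define $g\ge1$ by $\ord_w=g\cdot\ord_{\Delta}$ on $\bk(x,y)$, and define $\tau$ by $K_S\sim-(\tau+1)\Delta$. Then $g\tau=d_0+d_1-\sum c_i$.
\item If $g=1$, then $(\Delta)^2=\prod_{i=1}^r\deg F_i\big/\prod_{j=0}^{r+1}d_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $B$ is finite and free over $\bk[z_0]$, so $R/wR$ is a domain of dimension two. Hence $w$ and the $r$ equations form a homogeneous regular sequence. Thus $R$ is a complete intersection of dimension three, and $w$ is a prime element and a non-zero-divisor. Solving the equations gives $R[1/w]=\bk[w^{\pm1},x,y]$. So $R$ is a domain, and it is factorial by Nagata's criterion.

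(2) Division by $w^d$ identifies $\sO_S(d)$ with $\sO_S(\lfloor d/g\rfloor\Delta)$. By duality on $S$, the group $H^2(S,\sO_S(d))$ is non-zero if and only if $\lfloor d/g\rfloor\le-\tau-1$, that is, $d\le-g\tau-1$. This group is also the part of degree $d$ of the local cohomology module $H^3_{R_+}(R)$. For a complete intersection, the top degree of that module is the sum of the degrees of the equations minus the sum of the weights (\cite{GW78}). Here this is $\sum c_i-d_0-d_1-1$.

(3) If $g=1$, then $R_d=H^0(S,d\Delta)$. The formula is read off from the pole at $1$ of the Hilbert series of the complete intersection $R$.
\end{proof}

\subsection{Construction of the equations}

\begin{prop}\label{key}
Consider a tower of del Pezzo type. For suitable coordinates $x,y$ on its affine plane, and for each $i=0,\dots,r$, there is a triangular system $F_1,\dots,F_i$ with
\begin{equation}\label{weights}
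d_0=q_1\cdots q_i,\qquad d_{j+1}=h_jq_{j+1}\cdots q_i\ \ (0\le j\le i),\qquad c_j=p_jq_{j+1}\cdots q_i\ \ (1\le j\le i)
\end{equation}
and with the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\ord_w=\ord_{D_i}$ on $\bk(x,y)$;
\item the degrees of the non-zero homogeneous elements of $B$ generate $q_i\bZ$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i=0$ we take $\bP_{\bk}(1,1,m)$, whose minimal resolution is $V_0$. Let $1\le i\le r$, and let $B$, $R$, $S$, $\Delta$, $d_j$, $c_j$ belong to the system for $i-1$. Write
\[
z=z_i,\qquad h=h_{i-1}=\deg z,\qquad e=q_{i-1},\qquad (\nu,p,q)=(\nu_i,p_i,q_i),\qquad P=P_i .
\]
By \eqref{rec}, $e$ and $h$ are coprime. By \eqref{weights} and Lemma \ref{positive}, $d_0+d_1-\sum c_j=\tau_{i-1}>0$.

\smallskip
{\it Step 1: the ring $B$ in degrees $\ge h$.}
The graded domain $B[1/z_0]$ is finite over $\bk[z_0^{\pm1}]$, so its non-zero homogeneous elements are units. By (b), it has the form $K[s^{\pm1}]$, where $K$ is a finite field extension of $\bk$ and $\deg s=e$. We claim that
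\begin{equation}\label{conductor}
B_d=K[s^{\pm1}]_d\qquad\text{for all }d\ge h.
\end{equation}
Indeed, $B$ has a $\bk[z_0]$-basis consisting of the monomials $\mu=\prod_{j=1}^{i-1}z_j^{\alpha_j}$ with $0\le\alpha_j<\deg_{z_j}F_j$. They satisfy
\[
\deg\mu\le\sum_{j=1}^{i-1}(c_j+d_{j+1}-d_j)=h+d_0-\tau_{i-1}<h+d_0 .
\]
So an element $z_0^a\mu$ with $a<0$ has degree less than $h$. This proves \eqref{conductor}.

\smallskip
{\it Step 2: the position of $P$.}
By (a) and Lemma \ref{basic}(4), there is a morphism $V_{i-1}\to S$. It is an isomorphism near $P$, because $P$ lies on no contracted curve. We regard $P$ as a regular point of $S$. Let $u$ be a local equation of $\Delta$ at $P$. Factoring $u$ into homogeneous primes of $R$ and using (a), we get
\[
u=w/\eta,\qquad\deg\eta=1,
\]
where $\eta$ is a quotient of homogeneous elements that do not vanish at $P$. In particular, the degrees of the homogeneous elements not vanishing at $P$ generate $\bZ$.

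The set $\Delta\cap\{z_0=0\}$ is the single $\bk$-rational point $\Proj\bk[z]$. If this were $P$, we would have $h=1$, and also $\nu_1=1$ because $n_i=1$. This contradicts Lemma \ref{positive}. Therefore $P$ lies in
\[
\Delta\cap\{z_0\ne0\}=\Spec K[\xi],\qquad\xi=z^e/s^h .
\]
The field $K$ is the algebraic closure of $\bk$ in the function field of $\Delta$, so $K=\bk_{D_{i-1}}$. Hence $P$ is defined by a monic irreducible polynomial $\varphi\in K[\xi]$ of degree $\nu$. Every homogeneous element not vanishing at the point $\xi=0$ has degree divisible by $e$. So $\varphi(0)\ne0$ if $e>1$.

\smallskip
{\it Step 3: the next equation.}
Put $\Phi=s^{h\nu}\varphi(z^e/s^h)$. This is a monic polynomial in $z$, homogeneous of degree $\nu eh$. Its non-leading coefficients have degree at least $h$, so $\Phi\in B[z]$ by \eqref{conductor}. Lift $\Phi$ to a homogeneous polynomial $F_i\in\bk[z_0,\dots,z_i]$ that is monic in $z_i$.

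The ring $B'=B[z]/(\Phi)$ is free over $B$, so it embeds in $B'[1/z_0]=K[s^{\pm1},z]/(\varphi(\xi))$. If $e=1$, the latter ring is $\bk(P)[s^{\pm1}]$. If $e>1$, then $z$ is a unit in it. Since $e$ and $h$ are coprime, $K[s^{\pm1},z^{\pm1}]=K[\xi^{\pm1},s'^{\pm1}]$ for a monomial $s'$ of degree one, and the ring is $\bk(P)[s'^{\pm1}]$. In both cases $B'$ is a domain whose degrees generate $\bZ$. As $B'=R/(w,F_i)$, the ideal $(w,F_i)$ is the homogeneous prime of $P$. Consequently
\[
u=w/\eta\qquad\text{and}\qquad t=F_i/\eta^{\nu eh}
\]
are regular parameters at $P$.

\smallskip
{\it Step 4: the new system.}
Multiply all the old $d_j$ and $c_j$ by $q$, and put $c_i=p$ and $d_{i+1}=h_i$. The last number is positive by Lemma \ref{positive}. The new degree of $F_i$ is $q\nu eh=c_i+d_{i+1}$. So $F_1,\dots,F_i$ is a triangular system satisfying \eqref{weights} and (b). Let $R'$ be its ring.

The homomorphism $R\to R'$ given by $w\mapsto w^q$ and $z_j\mapsto z_j$ is injective and induces the identity of $\bk(x,y)$. The preimage of $wR'$ is $(w,F_i)$. Thus the restriction $v$ of the valuation $\ord_w$ of $R'$ to $\bk(x,y)$ is centered at $P$, and $\ord_w\eta=0$. In the fraction field of $R'$ we have
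\[
u=w^q/\eta,\qquad t=w^pz_{i+1}/\eta^{\nu eh},\qquad t^q/u^p=z_{i+1}^q/\eta^{h_i}.
\]
So $v(u)=q$ and $v(t)=p$. The residue of $t^q/u^p$ is transcendental over $\bk$, since $R'/wR'=B'[z_{i+1}]$ and the residue of $\eta$ lies in the fraction field of $B'$. By Lemma \ref{slope}(3), $v=\ord_{D_i}$, which is (a).
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
Pushing forward the canonical divisor of Lemma \ref{tower}(1) gives $K_S\sim-(\tau_r+1)\Delta$. Since $\Cl(S)=\bZ\Delta$ and $S$ is projective, $\Delta$ is $\bQ$-Cartier and ample. So $-K_S$ is ample if and only if $\tau_r\ge0$, if and only if $H^0(S,K_S)=0$. With Lemma \ref{basic}(2), this proves the equivalences.

Now take any tower of del Pezzo type. Proposition \ref{key} with $i=r$ gives a compactification \eqref{wci} whose boundary is the image of $D_r$. By \S\ref{5}, its type is that of the tower. Together with Proposition \ref{normal} and Lemma \ref{tower}(3), this proves (4).

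If the tower comes from $(S,\Delta)$, then the surface \eqref{wci} is isomorphic to $S$, because both are normal and are obtained from $V_r$ by contracting the same curves. We have $\deg F_i=\nu_iq_{i-1}d_i$. Hence Lemma \ref{system}(3) gives
\[
(\Delta)^2=\frac{n_r\,q_0\cdots q_{r-1}}{d_0d_{r+1}}=\frac{n_r}{q_rh_r},
\]
which completes the proof of (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{system}, the scheme \eqref{wci} is a normal surface of rank one containing $\bA^2_{\bk}$, and it is a del Pezzo surface if and only if $\sum c_i\le d_0+d_1$. Conversely, let $S$ be a del Pezzo surface of rank one containing $\bA^2_{\bk}$. The complement of this affine open set is a divisor, which is irreducible by Lemma \ref{basic}(3). We have just seen that $S$ is then of the form \eqref{wci}.
\end{proof}

\section{Applications}\label{7}

\subsection{Proof of Theorem \ref{main3}}
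If (a) holds, then $V=V_r$ satisfies (b), by Theorem \ref{main}(3) and Lemma \ref{basic}(1). Assume (b). We denote each $\pi$-exceptional curve by the name of its vertex.

\smallskip
{\it Step 1: the class of $D_r$ is effective.}
Since $H^0(S,K_S)=0$, we have $H^2(\sO_S)=H^2(\sO_V)=0$. Hence $\chi(\sO_V)=1$, and $R^1\pi_*\sO_V=0$ by the Leray spectral sequence. It follows that $\chi(\sO_Z)=h^0(\sO_Z)>0$ for every non-zero effective exceptional divisor $Z$.

Let $\lambda\colon\Num(V)\to\bZ$ be the coefficient of $D_r$. Both $\lambda$ and intersection with $-\pi^*K_S$ vanish on the exceptional curves and are positive on $-K_V$. So they are positive multiples of each other, and $\lambda$ is positive on every non-exceptional curve.

Let $D$ be a divisor in the class $D_r$. Then $H^2(\sO_V(D))=0$, because $\lambda(K_V-D)<0$. By Riemann--Roch, $\chi(\sO_V(D))$ equals $1$ if $r\ge1$, equals $2$ if $r=0$ and $m\ge2$, and equals $3$ if $\bt=(1)$. So we may take $D$ effective. Since $\lambda(D)=1$, we have $D=C+Z$, where $C$ is a non-exceptional curve and $Z\ge0$ is exceptional.

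\smallskip
{\it Step 2: $Z=0$.}
Suppose first that $\bt$ is not quadratic and $Z\ne0$. Then $\bt\ne(1)$, so $(D)^2\le0$. We also have $(K_V\cdot D)<0$, $(D\cdot Z)\ge0$ and $(K_V\cdot Z)\ge0$. Therefore
\[
(C)^2=(D)^2-2(D\cdot Z)+(Z)^2<0,\qquad(K_V\cdot C)<0 .
\]
By Lemma \ref{curves}, $C$ is a $(-1)$-curve, so $\chi(\sO_V(C))=1$. The exact sequence $0\to\sO_V(C)\to\sO_V(D)\to\sO_Z(D)\to0$ gives
\[
\chi(\sO_V(D))=1+\chi(\sO_Z)+(D\cdot Z).
\]
The right side is at least $2$. It is at least $3$ if $r=0$, since $Z$ is then a multiple of $M$. This contradicts Step 1.

Let $\bt$ be quadratic with $r\ge2$. Then $D_0$ contracts to a $\bk$-rational regular point, and $(D\cdot D_0)=0$. After this contraction all exceptional curves have non-negative canonical degree, as in \S\ref{5}. The argument above therefore applies to the image of $D$. It shows that $Z=jD_0$, and that the image of $C$ is a $(-1)$-curve of field degree $n_r\ge2$. Such a curve has no $\bk$-rational point. Hence $C$ misses $D_0$, and $j=0$.

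If $\bt=(1;(2,1))$, then $Z=jD_0$ from the start. We compute $(C\cdot D_0)=2+j$ and $\chi(\sO_C)=2+j(j+3)/2$. Since $\chi(\sO_C)\le n_C\le(C\cdot D_0)$, again $j=0$.

\smallskip
{\it Step 3: the complement is a plane.}
Every vertex of $G(\bt)$ is now represented by a curve on $V$. These curves have the same intersection numbers, with one another and with the canonical class, as the boundary of a tower of type $\bt$ over $\bQ$. By Lemma \ref{curves}(2), we can contract them in the order in which that tower is contracted to its base. The complement of the curves, which is an open subset of $S$, does not change.

We reach a regular surface $W$ with $H^1(\sO_W)=0$, on which $D_0$ (and $M$, if $m\ge2$) form a basis of $\Num(W)$ and have the same intersection numbers as on $V_0$. By Lemma \ref{curves}(1), $D_0\simeq\bP^1_{\bk}$. If $m=1$, we blow up a $\bk$-rational point of $D_0$ and call the exceptional curve $M$. Now in all cases
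\[
\Num(W)=\bZ D_0\oplus\bZ M,\qquad(D_0)^2=0,\qquad(D_0\cdot M)=1,\qquad(K_W\cdot D_0)=-2 .
\]
As $H^1(\sO_W)=0$, the system $|D_0|$ is a pencil without base points. It defines a morphism $W\to\bP^1_{\bk}$ with section $M$.

Consider the fiber over a closed point $Q$ of degree $n$; its class is $nD_0$. Any component $\Gamma$ is orthogonal to $D_0$, so its class is $(\Gamma\cdot M)D_0$. Here $(\Gamma\cdot M)$ is a positive multiple of $n$, because $\bk(Q)\subseteq\bk_{\Gamma}$. So the fiber equals $\Gamma$. Then $\chi(\sO_{\Gamma})=n=(\Gamma\cdot M)$, and $\Gamma\simeq\bP^1_{\bk(Q)}$ by Lemma \ref{curves}(1). Hence $W$ is a $\bP^1$-bundle, and $W\setminus(D_0\cup M)\simeq\bA^2_{\bk}$. This proves (a). \qed

\subsection{Application to del Pezzo fibrations}

\begin{cor}
Let $f\colon X\to Y$ be a dominant projective morphism of varieties over any field, whose generic fiber $X_{\eta}$ is a del Pezzo surface of rank one. Then $f$ has a vertical $\bA^2$-cylinder if and only if $X_{\eta}$ is one of the surfaces of Theorem {\rm\ref{main2}} over the function field of $Y$. If $X_{\eta}$ is regular, this means that $X_{\eta}$ is $\bP^2$ or a quadric $\{wz_2=F(z_0,z_1)\}\subseteq\bP^3$ with $F$ an irreducible quadratic form.
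\end{cor}

\begin{proof}
An open immersion of the affine plane into $X_{\eta}$ spreads out over a dense open subset of $Y$, so the first claim follows from Theorem \ref{main2}. By Theorem \ref{main}(2), the regular surfaces have type $(1)$ or $(1;(2,1))$. For these types all the numbers \eqref{weights} equal one.
\end{proof}

\section{Remarks on the main theorems}\label{8}

\subsection{Log canonical and other members of the list}
The discrepancies of $S$ depend only on $G(\bt)$, and every del Pezzo type occurs over $\bQ$. Hence no perfect field of positive characteristic contributes a log canonical graph that does not already occur in characteristic zero. Beyond the log canonical range, the graphs can branch arbitrarily often. For instance, $(1;(2,\frac12),\dots,(2,\frac12))$ is a del Pezzo type for every $r$, and over $\overline{\bQ}$ its graph contains a complete binary tree of depth $r$.

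\begin{eg}
Let $F(z_0,z_1)$ be an irreducible form of degree $n\ge3$, monic in $z_1$. By Theorem \ref{main2},
\[
S=\{w^2z_2=F(z_0,z_1)\}\subseteq\bP_{\bk}(1,1,1,n-2)
\]
is a del Pezzo surface of rank one containing $\bA^2_{\bk}$. If $n$ is the characteristic of $\bk$ and $F=z_1^n-az_0^n$, where $a$ is not an $n$-th power, then $S_{\kc}$ is singular along the whole boundary. So over imperfect fields the classification includes surfaces that are not geometrically normal.
\end{eg}

\subsection{The singularity type does not suffice}
The question whether the singularity type decides the existence of an affine plane was raised in \cite[Problem 1]{Ko01} and \cite[\S8.3]{Saw22}. Counterexamples are given there with cyclic quotient singularities, and over non-closed fields, respectively. The following one is defined over $\bC$ and has a non-cyclic singular point.

\begin{eg}\label{counter}
Let $S$ be a complex compactification of the del Pezzo type
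\[
\bt=\bigl(2;(1,\tfrac{17}{21}),(1,\tfrac{4}{21})\bigr).
\]
Here $T_1=[2,2,2,2,5]$, $T_2=[6,2,2,2]$, $\tau_2=962$ and $h_2=11021$. One singular point of $S$ has the graph $[5,2,2,2,2]$. The other has a star-shaped graph with central weight $-7$, whose branches, read from the center, are
\[
[2,2,2,6],\qquad[5,2,2,2,2,2],\qquad[2,2,2].
\]
Their determinants are $21$, $25$ and $4$. We have $\Cl(S)=\bZ\Delta$, $-K_S\sim963\Delta$ and $(\Delta)^2=1/(21\cdot11021)$.

Now take $\bF_7$ with its minimal section $N$. On three distinct fibers choose points off $N$, and perform the blow-ups of slopes $\frac{16}{21}$, $\frac15$ and $\frac12$. The fibers become
\[
[2,2,2,6,1,2,2,2,2,5],\qquad[5,1,2,2,2,2],\qquad[2,1,2],
\]
with $N$ meeting the first component of each. In the last two fibers, blow up a general point of the $(-1)$-curve. Each of the three fibers now contains exactly one $(-1)$-curve. Call these $C_1,C_2,C_3$; their multiplicities are $21$, $5$ and $2$. The other components of these fibers, together with $N$, have the same graph as the exceptional locus of $\wS\to S$. The singularities of $S$ are rational, so by Artin's numerical criterion \cite{Ar62} these curves contract to a normal projective surface $S'$.

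Let $F$ be the image on $S'$ of a general fiber. The group $\Cl(S')$ is generated by $C_1,C_2,C_3$, with the relations $21C_1=5C_2=2C_3\,(=F)$. Hence $\Cl(S')=\bZ H$, where $F=210H$, and $C_1,C_2,C_3$ have the classes $10H$, $42H$, $105H$. Computing the coefficient of $N$ in the pull-backs of $F$ and $K_{S'}$, we find
\begin{align*}
(F)^2&=\Bigl(7-\frac{16}{21}-\frac{6}{25}-\frac34\Bigr)^{-1}=\frac{2100}{11021},\\
(K_{S'}\cdot F)&=-1+\Bigl(1-\frac1{21}-\frac1{25}-\frac14\Bigr)(F)^2=-\frac{9630}{11021}.
\end{align*}
Thus $-K_{S'}\sim963H$ and $(H)^2=1/(21\cdot11021)$. So $S'$ is a del Pezzo surface of rank one with the same singularity type, degree, class group and Fano index as $S$.

Suppose that $S'$ contains $\bA^2_{\bC}$. By Lemma \ref{basic}, the boundary is a curve of class $H$. The intersection number of its proper transform with a general fiber is at most $(H\cdot F)=10/11021$, so it is zero. The curve is therefore a fiber or one of $C_1,C_2,C_3$, and none of these has class $H$. Hence $S'$ does not contain $\bA^2_{\bC}$.
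\end{eg}

\appendix

\section{The configurations}\label{app}

Let $\bt$ be a type. Let $b_i=\lceil q_i/p_i\rceil$, $\overline{T_i}$ and $T_i^*$ be attached to $p_i/q_i$ as in \S\ref{3}. The graph $G(\bt)$ is
\[
\xymatrix@C=1.3em@R=1.1em{
M\ar@{-}[r]&D_0\ar@{-}[r]&\overline{T_1}\ar@{-}[r]&D_1\ar@{-}[r]\ar@{-}[d]&\overline{T_2}\ar@{-}[r]&D_2\ar@{-}[r]\ar@{-}[d]&\cdots\ar@{-}[r]&\overline{T_r}\ar@{-}[r]&D_r\ar@{-}[d]\\
&&&T_1^*&&T_2^*&&&T_r^*
}
\]
with the following conventions.
\begin{itemize}
\item The twigs $\overline{T_i}$ are read from left to right, and the twigs $T_i^*$ downwards. If $\overline{T_i}$ is empty, then $D_{i-1}$ meets $D_i$. The vertex $M$ is present only if $m\ge2$.
\item $M$ has weight $-m$. The vertex $D_0$ has weight $-\nu_1b_1$ if $m\ge2$, and $1-\nu_1b_1$ if $m=1$. For $i\ge1$, the vertex $D_i$ has weight $-1-\nu_{i+1}b_{i+1}$. Here $\nu_{r+1}b_{r+1}:=0$.
\item $M$ and $D_0$ have field degree $1$. The vertex $D_i$ and the vertices of $\overline{T_i}$ and $T_i^*$ have field degree $n_i$.
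\end{itemize}
If $\bk$ is perfect, the graph over $\kc$ is obtained by unfolding: each copy of $D_{i-1}$ carries $\nu_i$ copies of the part of the graph to its right.

The lattice $\Lambda(\bt)$ is the free abelian group on the vertices. The number $(E)^2$ is $n_E$ times the weight of $E$. For distinct vertices, $(E\cdot E')$ is $\max(n_E,n_{E'})$ if they are adjacent and $0$ otherwise. The class $\kappa$ is defined by $(\kappa\cdot E)=-(E)^2-2n_E$. For any tower of type $\bt$, we have $(\Lambda(\bt),\kappa)=(\Num(V_r),K_{V_r})$.

As an illustration, the Du Val surfaces of \cite[Theorem 1.5]{Saw22} have the following types. Here $(1,1)^j$ stands for $j$ entries $(1,1)$.
\[
\begin{array}{l|l}
\text{type}&\text{degree and singularities over }\kc\\ \hline
(2)&(8,A_1)\\
(2;(1,\frac12),(1,1)^j),\ 0\le j\le5&(6,A_2+A_1),\ (5,A_4),\ (4,D_5),\ (3,E_6),\ (2,E_7),\ (1,E_8)\\
(2;(2,1),(1,1)^j),\ 0\le j\le2&(6,A_2),\ (4,D_4),\ (2,E_6)\\
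(1;(3,1),(1,1)^j),\ 0\le j\le1&(6,A_1),\ (3,D_4)\\
(1;(2,1),(1,\frac12),(1,1)^j),\ 0\le j\le1&(4,A_2+2A_1),\ (2,A_6)\\
(1;(2,1),(2,1))&(4,A_2)
\end{array}
\]

\begin{thebibliography}{Saw22}

\bibitem[Ar62]{Ar62} M. Artin, {\it Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. {\bf 84} (1962), 485--496.

\bibitem[DK18]{DK18} A. Dubouloz and T. Kishimoto, {\it Cylinders in del Pezzo fibrations}, Israel J. Math. {\bf 225} (2018), 797--815.

\bibitem[FJ11]{FJ11} C. Favre and M. Jonsson, {\it Dynamical compactifications of $\mathbf{C}^2$}, Ann. of Math. (2) {\bf 173} (2011), 211--248.

\bibitem[Fu82]{Fu82} T. Fujita, {\it On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 29} (1982), 503--566.

\bibitem[GW78]{GW78} S. Goto and K. Watanabe, {\it On graded rings, I}, J. Math. Soc. Japan {\bf 30} (1978), 179--213.

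\bibitem[Ko01]{Ko01} H. Kojima, {\it Minimal singular compactifications of the affine plane}, Nihonkai Math. J. {\bf 12} (2001), 165--195.

\bibitem[KT09]{KT09} H. Kojima and T. Takahashi, {\it Notes on minimal compactifications of the affine plane}, Ann. Mat. Pura Appl. (4) {\bf 188} (2009), 153--169.

\bibitem[KT18]{KT18} H. Kojima and T. Takahashi, {\it Log del Pezzo surfaces of rank one containing the affine plane}, Nihonkai Math. J. {\bf 29} (2018), 77--130.

\bibitem[Li69]{Li69} J. Lipman, {\it Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES {\bf 36} (1969), 195--279.

\bibitem[Li78]{Li78} J. Lipman, {\it Desingularization of two-dimensional schemes}, Ann. of Math. (2) {\bf 107} (1978), 151--207.

\bibitem[Ma36]{Ma36} S. MacLane, {\it A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. {\bf 40} (1936), 363--395.

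\bibitem[MZ88]{MZ88} M. Miyanishi and D.-Q. Zhang, {\it Gorenstein log del Pezzo surfaces of rank one}, J. Algebra {\bf 118} (1988), 63--84.

\bibitem[Mo]{Mo} P. Mondal, {\it Analytic compactifications of $\bC^2$ part II -- one irreducible curve at infinity}, arXiv:1307.5577.

\bibitem[Saw22]{Saw22} M. Sawahara, {\it Compactifications of the affine plane over nonclosed fields}, Pacific J. Math. {\bf 321} (2022), 375--413. Numbering as in arXiv:2107.08730.

\bibitem[SawN]{SawN} M. Sawahara, {\it Minimal compactifications of the affine plane with nef canonical divisors}, arXiv:2304.12756.

\bibitem[SawS]{SawS} M. Sawahara, {\it Minimal compactifications of the affine plane with only star-shaped singularities}, arXiv:2408.07987.

\bibitem[St]{St} The Stacks Project Authors, {\it The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
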